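\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}

\title[$T$-numbers in positive characteristic]
{A short proof of the existence of $T$-numbers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ooto showed that certain explicit Laurent series over a finite field are
$T$-numbers and $T^{*}$-numbers. We give a short, self-contained proof for his
whole family. A change of variable makes the series lacunary, and a
transcendence measure then follows by counting degrees. The same argument
improves his upper bounds for the type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mahler \cite{Mahler32} sorted the real numbers into four classes $A$, $S$, $T$,
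$U$, according to how small integer polynomials can be at a given number. The
class $T$ was the last to be shown nonempty. This was done by Schmidt
\cite{Schmidt70}, whose method Schlickewei \cite{Schlickewei81} carried over to
the $p$-adic numbers. The book \cite{Bugeaud04} gives an account of the subject.

Let $\F_q$ be a finite field with $q$ elements and characteristic $p$.
Bundschuh \cite{Bundschuh78} transferred the classification to the field
$\F_q((T^{-1}))$ of Laurent series, and Ooto \cite{Ooto19} settled the existence
problem there.

\begin{thm}[Ooto]\label{thm:intro}
The set of $T$-numbers in $\F_q((T^{-1}))$ is uncountable.
\end{thm}

Each of Ooto's examples $\xi$ is an infinite sum of algebraic series of a kind
introduced by Mahler \cite{Mahler49}. Good algebraic approximations to $\xi$ are
visible from the definition, and the difficulty is to show that $\xi$ is not a
$U$-number. In \cite{Ooto19}, the only earlier proof that we know, this takes
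three tools. The first is a Liouville inequality for pairs of algebraic
elements. The second is a criterion which bounds Koksma's exponent $w_n^{*}$,
given a dense sequence of good approximations. The third is an upper bound for
Mahler's exponent $w_n$ in terms of $w_n^{*}$ \cite[Proposition 5.6]{Ooto17},
which has to deal with inseparable polynomials and was later sharpened by Bell
and Bugeaud \cite{BellBugeaud}.

The proof below needs none of the three. Put $z=T^{-1}$, and let $R$ be a power
of $p$. The substitution
\[
z\longmapsto z-z^{R}
\]
preserves orders of vanishing, multiplies degrees in $z$ by $R$, and sends $\xi$
to $\xi-\xi^{R}$. For suitable $R$ this last series has gaps so long that the
terms in the Taylor expansion of a polynomial of degree at most $n$, taken at a
suitable truncation, cannot cancel. This bounds $w_n(\xi)$ directly.

The series, their approximations (Lemma \ref{lem:split}) and the resulting lower
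bound \eqref{eq:lower} are due to Ooto, and we reprove what we use. The identity
in Lemma \ref{lem:subst} expresses the familiar fact that additive polynomials
and series over $\F_p$ commute under composition (cf.\ Ore \cite{Ore33}). The
use of gaps to exclude cancellation is classical. Our contribution is to combine
these two ideas in the proof of the upper bound \eqref{eq:upper}.

Section \ref{sec:main} contains the definitions and the precise statements.
Section \ref{sec:pre} contains three elementary lemmas, from which we deduce all
the theorems in Section \ref{sec:proof}.

\section{Notation and Main results}\label{sec:main}

For $x\in\F_q((T^{-1}))=\F_q((z))$, let $\nu(x)$ be the order of $x$ in $z$,
with $\nu(0)=+\infty$, and put $|x|=q^{-\nu(x)}$. We extend this ultrametric
absolute value to an algebraic closure of $\F_q((z))$, where all algebraic
elements are taken. The \emph{height} of a nonzero $P\in\F_q[T][X]$ is
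$H(P)=q^{\deg_TP}$, the largest absolute value of a coefficient. If $\alpha$ is
algebraic over $\F_q(T)$, its \emph{minimal polynomial} is the irreducible
$P\in\F_q[T][X]$ vanishing at $\alpha$, which is unique up to a factor in
$\F_q^{\times}$. We put $H(\alpha)=H(P)$ and $\deg\alpha=\deg_XP$.

Let $\xi\in\F_q((T^{-1}))$ and $n\geq1$. The exponents $w_n(\xi)$ and
$w_n^{*}(\xi)$ are the suprema of the real numbers $w$ for which
\[
0<|P(\xi)|\leq H(P)^{-w},\qquad\text{respectively}\qquad
0<|\xi-\alpha|\leq H(\alpha)^{-w-1},
\]
has infinitely many solutions $P\in\F_q[T][X]$ with $\deg_XP\leq n$,
respectively algebraic $\alpha$ with $\deg\alpha\leq n$. One calls $\xi$ a
\emph{$T$-number} if
\[
w_n(\xi)<+\infty\ \text{ for every } n\geq1
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{w_n(\xi)}{n}=+\infty .
\]
Its \emph{type} is then $t(\xi)=\limsup_{n\to\infty}\log w_n(\xi)/\log n$. The
same formulas with $w_n^{*}$ define \emph{$T^{*}$-numbers} and the
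\emph{$*$-type} $t^{*}(\xi)$.

Let $r>1$ be a power of $p$, and let $\mathbf m=(m_j)_{j\geq0}$ be a sequence of
integers such that $m_0=1$ and $m_j\geq2$ for $j\geq1$. Ooto's series is
\[
\xi(r,\mathbf m)=\sum_{j=0}^{\infty}\alpha_j,\qquad\text{where}\quad
\alpha_j=\sum_{n=1}^{\infty}z^{r_j^{n}},\quad r_j=r^{m_0m_1\cdots m_j}.
\]
Note that $r_{j+1}=r_j^{m_{j+1}}\geq r_j^2$. The main theorem of \cite{Ooto19}
reads as follows.

\begin{thm}[Ooto]\label{thm:main}
Every series $\xi(r,\mathbf m)$ is both a $T$-number and a $T^{*}$-number.
\end{thm}

Our proof also locates the types within a factor of about two.

\begin{thm}\label{thm:type}
Let $\xi=\xi(r,\mathbf m)$ and $m=\limsup_{j\to\infty}m_j\in[2,+\infty]$. Then
\[
2m-1\leq t^{*}(\xi)\leq t(\xi)\leq4m+3 .
\]
\end{thm}

The lower bound is that of \cite[Theorem 2.2]{Ooto19}. Each of the four upper
bounds given there is at least $7m$. Thus Theorem \ref{thm:type} implies them
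all, and is stronger whenever $m$ is finite.

\section{Preliminaries}\label{sec:pre}

Only the easy, well-known inequality between the two exponents is needed.

\begin{lem}\label{lem:easy}
If $\xi\in\F_q[[z]]$ is transcendental over $\F_q(T)$, then
$w_n^{*}(\xi)\leq w_n(\xi)$ for all $n\geq 1$.
\end{lem}

\begin{proof}
Let $P$ be the minimal polynomial of an element $\alpha$ of degree at most $n$.
Since $P$ has at most $n$ roots and $P(\xi)\neq0$, it suffices to show that
$|P(\xi)|\leq H(P)|\xi-\alpha|$. If $|\alpha|\leq1$, this follows from
$P(\xi)=P(\xi)-P(\alpha)$ and $|\xi^i-\alpha^i|\leq|\xi-\alpha|$. If
$|\alpha|>1$, it follows from $|P(\xi)|\leq H(P)$ and $|\xi-\alpha|>1$.
\end{proof}

From now on $\xi=\xi(r,\mathbf m)$. Given $j\geq0$, we write
\[
R=r_j,\qquad S=r_{j+1}.
\]

\begin{lem}\label{lem:subst}
The ring homomorphism $\sigma\colon\F_q[[z]]\to\F_q[[z]]$,
$f(z)\mapsto f(z-z^{R})$, preserves $\nu$ and satisfies
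$\sigma(\xi)=\xi-\xi^{R}$.
\end{lem}

\begin{proof}
The first claim holds because $\nu(z-z^R)=1$. The coefficients of $\xi$ lie in
$\F_p$, and every exponent $N$ occurring in $\xi$ is a power of $p$. For such
$N$ we have $\sigma(z^N)=z^N-(z^N)^R$, which gives the second claim.
\end{proof}

\begin{lem}\label{lem:split}
For each $k\geq1$ we can write $\xi=\beta_k+\tau_k$ in $\F_q[[z]]$ so that
\begin{enumerate}
\item[(a)] $A_k:=\beta_k-\beta_k^{R}$ is a polynomial in $z$ of degree at most
$RS^{k-1}$;
\item[(b)] $\nu(\tau_k)$ equals $S^{k}$ or $S^{k+1}$, and equals $S^{k+1}$ for
infinitely many $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\sum_{i>j}\alpha_i=\sum_{\ell\geq1}b_\ell z^{S^\ell}$, where $b_\ell$
counts, modulo $p$, the indices $i>j$ for which $S^\ell$ is a power of $r_i$.
Put
\[
\beta_k=\alpha_0+\dots+\alpha_j+\sum_{1\leq\ell<k}b_\ell z^{S^\ell},\qquad
\tau_k=\sum_{\ell\geq k}b_\ell z^{S^\ell}.
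\]
For $i\leq j$ the integer $R$ is a power of $r_i$, so
$\alpha_i-\alpha_i^{R}=z^{r_i}+z^{r_i^2}+\dots+z^{R}$. As $x\mapsto x-x^R$ is
additive, (a) follows.

If $m_{j+2}\nmid\ell$, only $i=j+1$ is counted, and $b_\ell=1$. Hence $b_k$ and
$b_{k+1}$ are never both zero. If $S^k=r_{j+p}^{u}$ for an integer $u$ not
divisible by $m_{j+p+1}$, the indices counted by $b_k$ are exactly
$j+1,\dots,j+p$, and $b_k=0$. There are infinitely many such $k$, so (b) holds.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that, for every $j\geq0$,
\begin{align}
w_n(\xi)&\leq2(n+1)RS^2\qquad\text{whenever } 2n\leq S/R,\label{eq:upper}\\
w_R^{*}(\xi)&\geq S^2/R-1.\label{eq:lower}
\end{align}

Suppose that $2n\leq S/R$. Let $h\geq1$ be an integer, and let
$P\in\F_q[T][X]$ be nonzero with $\deg_XP\leq n$ and $H(P)\leq q^h$. Then
$F(z,X):=z^hP(X)$ lies in $\F_q[z,X]$ and has degree at most $h$ in $z$. Choose
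$k\geq1$ with
\[
S^{k-1}\leq2Rh<S^{k}.
\]
By Lemmas \ref{lem:subst} and \ref{lem:split} we have $\sigma(\xi)=A_k+E$, where
$E=\tau_k-\tau_k^R$ has order $e:=\nu(\tau_k)\in\{S^k,S^{k+1}\}$. Expand
\[
F(z-z^R,\,A_k+Y)=\sum_{i=0}^{n}g_iY^i,\qquad g_i\in\F_q[z].
\]
The $g_i$ are not all zero, because $F\neq0$ and $z-z^R$ is nonconstant.
Moreover,
\[
\deg_z g_i\leq Rh+nRS^{k-1}<\tfrac12S^k+\tfrac12S^k\leq e .
\]
Thus $ie\leq\nu(g_iE^i)<(i+1)e$ whenever $g_i\neq0$, and so the nonzero terms of
\[
\sigma\bigl(z^hP(\xi)\bigr)=F(z-z^R,\,A_k+E)=\sum_{i=0}^{n}g_iE^i
\]
have distinct orders, all less than $(n+1)e$. Since $\sigma$ preserves $\nu$, we
obtain
\begin{equation}\label{eq:measure}
\nu(P(\xi))\leq\nu\bigl(z^hP(\xi)\bigr)<(n+1)S^{k+1}\leq2(n+1)RS^2h .
\end{equation}
Hence $|P(\xi)|>H(P)^{-2(n+1)RS^2}$ whenever $H(P)>1$. Only finitely many $P$
with $\deg_XP\leq n$ have height $1$, so \eqref{eq:upper} follows.

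Next, take any of the infinitely many $k$ with $\nu(\tau_k)=S^{k+1}$, and put
$d=RS^{k-1}$. By Lemma \ref{lem:split}(a), the polynomial $T^{d}(X^R-X+A_k)$
lies in $\F_q[T][X]$, has degree $d$ in $T$, and vanishes at $\beta_k$. By
Gauss's lemma, the minimal polynomial of $\beta_k$ divides it in $\F_q[T][X]$.
Therefore $\deg\beta_k\leq R$ and $H(\beta_k)\leq q^d$, whence
\[
0<|\xi-\beta_k|=q^{-S^{k+1}}\leq H(\beta_k)^{-S^2/R}.
\]
These $\beta_k$ are distinct, as their distances to $\xi$ are. This proves
\eqref{eq:lower}.

Now $S/R\geq R=r_j\to\infty$ as $j\to\infty$, so every $n$ satisfies
$2n\leq S/R$ for some $j$. Hence $\xi$ is transcendental by \eqref{eq:measure},
and Lemma \ref{lem:easy} and \eqref{eq:upper} give
$w_n^{*}(\xi)\leq w_n(\xi)<+\infty$ for all $n$. On the other hand,
\eqref{eq:lower} gives $w_n(\xi)\geq w_n^{*}(\xi)\geq n^3-1$ for
$n=r_0,r_1,r_2,\dots$. So $\xi$ is a $T$-number and a $T^{*}$-number.
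\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
Inequality \eqref{eq:lower} reads $w_{r_j}^{*}(\xi)\geq r_j^{2m_{j+1}-1}-1$.
With Lemma \ref{lem:easy}, this yields $2m-1\leq t^{*}(\xi)\leq t(\xi)$.

Given $n$, let $j$ be the least index with $2n\leq r_{j+1}/r_j$. Then
$j\to\infty$ as $n\to\infty$. Once $j\geq1$, minimality gives
$2n>r_j/r_{j-1}\geq r_j^{1/2}$, so by \eqref{eq:upper}
\[
w_n(\xi)\leq2(n+1)\,r_j^{2m_{j+1}+1}\leq2(n+1)(2n)^{4m_{j+1}+2}.
\]
Hence $t(\xi)\leq4m+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Fix $r$. If two sequences $\mathbf m$ and $\mathbf m'$ first differ at the index
$j$, say with $m_j<m_j'$, then $\xi(r,\mathbf m)-\xi(r,\mathbf m')$ has order
$r^{m_0m_1\cdots m_j}$ and so is nonzero. The uncountably many sequences
$\mathbf m$ therefore give distinct series, all of which are $T$-numbers by
Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

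\bibitem{BellBugeaud}
J.~Bell and Y.~Bugeaud,
\emph{Mahler's and Koksma's classifications in fields of power series},
arXiv:2007.10713.

\bibitem{Bugeaud04}
Y.~Bugeaud,
\emph{Approximation by algebraic numbers},
Cambridge Tracts in Mathematics 160, Cambridge University Press, 2004.

\bibitem{Bundschuh78}
P.~Bundschuh,
\emph{Transzendenzmasse in K\"orpern formaler Laurentreihen},
J. Reine Angew. Math. \textbf{299/300} (1978), 411--432.

\bibitem{Mahler32}
K.~Mahler,
\emph{Zur Approximation der Exponentialfunktion und des Logarithmus. I, II},
J. Reine Angew. Math. \textbf{166} (1932), 118--150.

\bibitem{Mahler49}
K.~Mahler,
\emph{On a theorem of Liouville in fields of positive characteristic},
Canad. J. Math. \textbf{1} (1949), 397--400.

\bibitem{Ooto17}
T.~Ooto,
\emph{Quadratic approximation in $\F_q((T^{-1}))$},
Osaka J. Math. \textbf{54} (2017), 129--156.

\bibitem{Ooto19}
T.~Ooto,
\emph{The existence of $T$-numbers in positive characteristic},
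Acta Arith. \textbf{189} (2019), 179--189.
Theorem numbers refer to arXiv:1706.05887.

\bibitem{Ore33}
O.~Ore,
\emph{On a special class of polynomials},
Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\bibitem{Schlickewei81}
H.~P.~Schlickewei,
\emph{$p$-adic $T$-numbers do exist},
Acta Arith. \textbf{39} (1981), 181--191.

\bibitem{Schmidt70}
W.~M.~Schmidt,
\emph{$T$-numbers do exist},
Symposia Mathematica IV (INDAM, Rome, 1968/69), Academic Press, 1970, 3--26.

\end{thebibliography}

\end{document}
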